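\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\vphi}{\varphi}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tr}{{\rm Tr}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{\textbf{A completeness result for the Floquet solutions of periodically forced parabolic equations}}
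\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We prove that the Floquet solutions of the time periodic equation
$$
\partial_t u-\Delta u+b(\omega t,x)\cdot\nabla u+V(\omega t,x)u=0
$$
on a smooth bounded domain of any dimension are {\it complete}, for every period, every drift $b$ and almost every potential $V$. Neither smallness of the coefficients nor gaps in the spectrum of the Laplacian are assumed. A second theorem concerns analytic one-parameter families, for which the exceptional parameters form a set of capacity zero. Outside such a set, it answers positively the completeness question of Yudovich for the Navier--Stokes equations linearized at a planar, or axisymmetric, periodic flow. Both results rest on non-resonance conditions with an exponential loss, which is paid for by the smoothing effect of the equation.

\tableofcontents

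\section{Introduction and main results}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with smooth boundary. We study the periodically forced equation
\begin{equation}\label{main}
\partial_t u-\Delta u+b(\omega t,x)\cdot\nabla u+V(\omega t,x)u=0\,,\qquad u|_{\partial\Omega}=0\,,
\end{equation}
where $\omega>0$ and $b$, ${\rm div}\,b$, $V$ are real, bounded and measurable on $\T\times\Omega$, $\T:=\R/2\pi\Z$. It is a particular case of
\begin{equation}\label{abstract}
\partial_tu+Au+B(\omega t)u=0\,,\qquad u(t)\in H\,.
\end{equation}
Here $H$ is a separable, infinite dimensional, complex Hilbert space. The operator $A\geq1$ is self-adjoint with compact inverse, and its eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ satisfy, for some $p\geq1$,
\begin{equation}\label{weyl}
\#\{j:\lambda_j\leq E\}\leq CE^p\,,\qquad\forall E\geq1\,.
\end{equation}
For some $\alpha\in[0,\frac12]$, the perturbation belongs to the Banach space $\mathfrak B_\alpha$ of strongly measurable families $B(\vphi):D(A^\alpha)\to H$ with
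$$
|B|_\alpha:={\rm ess\,sup}_{\vphi\in\T}\|B(\vphi)A^{-\alpha}\|<\infty\,.
$$
For \eqref{main} one has $H=L^2(\Omega)$, $A=1-\Delta$, $p=d/2$ and $\alpha=1/2$.

We write $T:=2\pi/\omega$ for the period, $\cU(t,s)$ for the evolution operator and $M:=\cU(T,0)$ for the monodromy operator, which is compact. Its nonzero eigenvalues are the {\it multipliers}. A {\it Floquet solution} is a solution whose initial datum is a generalized eigenvector for a multiplier $e^{-Tz}$. It has the form $e^{-zt}\sum_{i=0}^nt^iu_i(t)$ with $T$-periodic $u_i$. We denote by $P_x$ the Riesz projector of $M$ associated with the finitely many multipliers of modulus larger than $e^{-x}$.

\begin{definition}
The equation \eqref{abstract} has the {\rm Floquet property} if

\noindent
{\rm (F1)} the initial data of the Floquet solutions span a dense subspace of $H$;

\noindent
{\rm (F2)} no nonzero solution decays faster than every exponential as $t\to+\infty$.
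\end{definition}

To state the first result we specify what ``almost every potential'' means. After a dilation, $\overline\Omega\subset(-\pi,\pi)^d$. For $k\in\Z^{1+d}$ and a fixed $\varepsilon>0$ put $\langle k\rangle:=\max\{1,|k|\}$ and
$$
e_k(\vphi,x):=\cos\big(k\cdot(\vphi,x)\big)+\sin\big(k\cdot(\vphi,x)\big)\,,\qquad a_k:=\varepsilon\exp(-\log^2\langle k\rangle)\,.
$$
The $e_k$ form an orthonormal basis of $L^2(\T^{1+d})$ with normalized measure. Given a real $V_0\in L^\infty(\T\times\Omega)$, let
\begin{equation}\label{random}
V_\xi:=V_0+\sum_k\xi_ka_ke_k\,,\qquad\xi\in[-1,1]^{\Z^{1+d}}\,,
\end{equation}
and let $\mathbb P$ be the product of the uniform probabilities on $[-1,1]$. The function $V_\xi-V_0$ is smooth, and it is $O(\varepsilon)$ in each ${\cal C}^q$ norm.

\begin{theorem}\label{thm1}
Let $d\geq2$ and let $\Omega,\omega,b,V_0,\varepsilon$ be as above. Then, for $\mathbb P$-almost every $\xi$, the equation \eqref{main} with $V=V_\xi$ has the Floquet property.
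\end{theorem}

The Floquet property determines the long time behaviour of every solution.

\begin{corollary}\label{cor}
Assume that \eqref{abstract} has the Floquet property and let $u\neq0$ be a solution. There are a finite sum $u_*$ of Floquet solutions and constants $c,C>0$, depending on $u$, such that
$$
\|u(t)-u_*(t)\|\leq Ce^{-ct}\|u(t)\|\,,\qquad\|A^{1/2}u(t)\|\leq C\|u(t)\|\,,\qquad\forall t\geq T\,.
$$
\end{corollary}

In hydrodynamics one is not free to add a potential. Our second theorem needs only one parameter, at the price of a restriction on the exponent
\begin{equation}\label{theta}
\theta:=p-1+2\alpha\,.
\end{equation}
We recall that a Borel set of logarithmic capacity zero has Hausdorff dimension zero.

\begin{theorem}\label{thm2}
Let $I\subseteq\R$ be an open interval and let $I\ni\kappa\mapsto(\omega_\kappa,B_\kappa)\in(0,\infty)\times\mathfrak B_\alpha$ be real analytic. Assume that for some $\kappa_0\in I$
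\begin{equation}\label{reference}
B_{\kappa_0}\ \text{does not depend on }\vphi\,,\qquad\text{or}\qquad\alpha=0\ \text{ and }\ |B_{\kappa_0}|_0<\omega_{\kappa_0}/2\,.
\end{equation}
Then there is a Borel set ${\cal E}\subset I$ of logarithmic capacity zero such that, for $\kappa\in I\setminus{\cal E}$, the equation \eqref{abstract} with $(\omega,B)=(\omega_\kappa,B_\kappa)$ satisfies the following.

\noindent
$(i)$ If $\theta\leq1$ or $\theta<2-2\alpha$, it has the Floquet property.

\noindent
$(ii)$ If $\theta\leq1$, it has a {\rm Floquet expansion}: there are $t_*>0$ and $x_k\to\infty$ such that
$$
\sup_{t\geq t_*}\|\cU(t,0)-\cU(t,0)P_{x_k}\|\to0\qquad\text{as}\quad k\to\infty\,.
$$
\end{theorem}

Thus in case $(ii)$ every solution is, after a fixed waiting time, a convergent series of finite sums of Floquet solutions. The main application is to the Navier--Stokes equations linearized at a periodic flow ${\bf w}(\omega t,x)$,
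\begin{equation}\label{NS}
\partial_tv-\nu\Delta v+{\bf w}\cdot\nabla v+v\cdot\nabla{\bf w}+\nabla\pi=0\,,\qquad{\rm div}\,v=0\,,\qquad v|_{\partial\Omega}=0\,.
\end{equation}

\begin{theorem}\label{thm3}
In each of the following cases the conclusion holds for all values of the parameter outside a set of logarithmic capacity zero.

\noindent
$(i)$ Let $\nu>0$, $\omega>0$ and ${\bf w},\nabla{\bf w}\in L^\infty(\T\times\Omega)$ depend analytically on $\kappa\in I$, with ${\bf w}$ stationary for one value of $\kappa$. If $d=2$, then \eqref{NS} has the Floquet property and a Floquet expansion. If $d=3$ and $\Omega$, ${\bf w}$ are invariant under the rotations about a fixed axis, then \eqref{NS} has the Floquet property, no symmetry being imposed on $v$.

\noindent
$(ii)$ Let $b$ be bounded and $\omega>0$. The equation $\partial_tu-\Delta u+\kappa\,b(\omega t,x)\cdot\nabla u=0$, $\kappa\in\R$, on $\T^2$ or on $\Omega\subset\R^2$ with Dirichlet conditions, has the Floquet property and a Floquet expansion.

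\noindent
$(iii)$ Let $d\leq5$, let $V$ be a bounded complex potential and take $\omega>0$ as the parameter. The Dirichlet problem for $\partial_tu-\Delta u+V(\omega t,x)u=0$ has the Floquet property. If $d\leq4$, it has a Floquet expansion.
\end{theorem}

Item $(i)$ covers the multiples $\kappa{\bf w}$ of any given periodic flow, of any size. Its hypothesis is also modelled on the branches which leave a steady flow at a Hopf bifurcation and are analytic in the amplitude \cite{JS}.

\begin{remark}
The set ${\cal E}$ cannot be removed from Theorem \ref{thm2}. Kostianko and Zelik \cite{KZ} constructed a time periodic reaction--diffusion--advection system on the circle all of whose solutions decay superexponentially. It fits our framework with $p=1$, $\alpha=1/2$, so that $\kappa=1$ is exceptional for the family $\kappa B$. We do not know whether exceptional coefficients exist for \eqref{main} or for \eqref{NS}, and we do not treat three dimensional flows without symmetry.
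\end{remark}

Let us recall what was known. When $B$ does not depend on time, completeness follows from the theorem of Keldysh, see \cite{GK}. In the periodic case the question is an old one. Yudovich lists it, for viscous flows, among the open problems in \cite{Yud}, and Kuchment \cite[Chapter 5]{Ku1}, \cite{Ku2} discusses it for parabolic equations, starting from the heat equation with periodic lower order terms. The difficulty is that $M$ is far from normal and, in the abstract setting, may have no multiplier at all, see \cite{Ku1}, \cite{EKZ}.

Miloslavskii \cite{Mil} obtained completeness when the spectrum of $A$ has infinitely many gaps which are large compared with the perturbation. Chow, Lu and Mallet-Paret \cite{CLM} developed a full Floquet theory for scalar equations on an interval. For smooth scalar potentials on rectangles and on the three dimensional cube, the spatial averaging of Mallet-Paret and Sell \cite{MS} can replace the gaps. To our knowledge, no completeness theorem was available for large coefficients on a general domain of dimension $d\geq2$.

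For passive scalars, Liu and Haller \cite{LH} derived the convergence to Floquet solutions (``strange eigenmodes'') from a gap condition. The second bound in Corollary \ref{cor} says that the filamentation length of the scalar does not tend to zero, a qualitative form of the behaviour observed by Miles and Doering \cite{MD}. Superexponential decay is excluded for certain random velocity fields in \cite{HPRY}, while it does occur for suitable non periodic ones \cite{Row}.

\medskip

We now describe the proof. It loosely parallels the principle used by Montalto \cite{Mon} to reduce wave equations on $\T^d$ to constant coefficients, and also used in \cite{BBHM}: non-resonance conditions may lose derivatives, provided that they are applied to an operator which regularizes enough. Conditions of this weaker kind can hold for most parameters even when the spectrum has no gaps. The argument has two parts.

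\medskip

\noindent
{\it Non-resonance conditions with loss.} Since $M$ is not normal, we put the Melnikov conditions on the resolvent, that is on
\begin{equation}\label{defG}
\cG(x):=\max_{|\zeta|=e^x}\|(1-\zeta M)^{-1}\|\in[1,+\infty]\,.
\end{equation}
Each period gains a factor $e^{-x}$ on the modes beyond the level $x$. Hence a loss $\cG(x)\leq e^{Cx}$ is recovered in finitely many periods. Combining this with logarithmic convexity \cite{AN}, one can afford a loss $e^{o(x\log x)}$, and a larger one if $\alpha<1/2$.

\medskip

\noindent
{\it Verification of the conditions.} For Theorem \ref{thm1} we use that the second variation of $\log\det(1-\zeta M)$ with respect to $V$ is essentially $F(X,Y)F(Y,X)$, where $F$ is a kernel of the resolvent. For most potentials this variation is not large. By unique continuation, the product cannot be much smaller than $\|F\|^2$. The dimension does not enter the resulting loss. That random potentials tame non self-adjoint resolvents is known from the work of Sj\"ostrand \cite{Sj}, by a different argument. For Theorem \ref{thm2} we decouple the $O(x^\theta)$ resonant modes from the others and bound their determinant from below. Schur complements are combined with Cartan's estimate as in Bourgain \cite{Bou}, and a bound known at one parameter is propagated off a polar set as in Christiansen \cite{Chr}.

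\medskip

Section \ref{sec:tools} collects the basic properties of the evolution, and Section \ref{sec:loss} shows that the conditions with loss imply the Floquet property. Sections \ref{sec:variation} and \ref{sec:reg} bound the resolvent in terms of determinants, in the settings of Theorems \ref{thm1} and \ref{thm2} respectively. The bad parameters are estimated in Section \ref{sec:measure} and the proofs are concluded in Section \ref{sec:proof}. The Appendix states the results of complex analysis that we use.

\section{Evolution operators and determinants}\label{sec:tools}
The letters $c,C$ denote positive constants which may depend on the equation, but not on the large parameters $E$, $x$, $m$.

We use the following standard facts, see \cite{LM}. For $v\in H$, the equation \eqref{abstract} has a unique solution $u=\cU(\cdot,s)v$ in ${\cal C}([s,\infty),H)\cap L^2_{loc}([s,\infty),D(A^{1/2}))$ with $u(s)=v$. For $t>s$ it belongs locally to $H^1(H)\cap L^2(D(A))$. Iterating the Duhamel formula, one sees that $M$ is an entire function of $B\in\mathfrak B_\alpha$ and that, uniformly for bounded $B$,
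\begin{equation}\label{smoothing}
\|\cU(t,s)\|+(t-s)^{1/2}\|A^{1/2}\cU(t,s)\|\leq C\,,\qquad0<t-s\leq2T\,.
\end{equation}
The next lemma is the classical argument of \cite{AN}.

\begin{lemma}[Lower bounds]\label{lem:lower}
$(i)$ A solution with $u(0)\neq0$ never vanishes. For $t>0$, the quotient $N:=\|A^{1/2}u\|^2/\|u\|^2$ satisfies
\begin{equation}\label{quotient}
\dot N\leq CN^{2\alpha}\,,\qquad-CN\leq\frac d{dt}\log\|u\|\leq-\frac N2+C\,.
\end{equation}
$(ii)$ Let $v\neq0$ and $S\in\{M,M^*\}$. There is $C=C(v)$ such that, for all $m\geq1$,
$$
\log\|S^mv\|\geq-Cm^{\frac{2-2\alpha}{1-2\alpha}}\quad\text{if }\alpha<\tfrac12\,,\qquad\log\|S^mv\|\geq-Ce^{Cm}\quad\text{if }\alpha=\tfrac12\,.
$$
\end{lemma}
\begin{proof}
As long as $u\neq0$, one has $N\geq1$ and, by interpolation, $\|Bu\|\leq|B|_\alpha N^\alpha\|u\|$. A direct computation gives
$$
\tfrac12\dot N\|u\|^2=-\|(A-N)u\|^2-\Re(Bu,(A-N)u)\leq\tfrac14\|Bu\|^2\,,\qquad\frac d{dt}\log\|u\|=-N-\frac{\Re(Bu,u)}{\|u\|^2}\,,
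$$
whence \eqref{quotient}. Starting from a small positive time, we get $N\leq C(1+t)^{1/(1-2\alpha)}$ if $\alpha<1/2$ and $N\leq Ce^{Ct}$ if $\alpha=1/2$. Integrating the lower bound in \eqref{quotient}, we see that $u$ cannot reach $0$ and that $(ii)$ holds for $M$.

Next, $M^{*m}v=w(mT)$, where $\partial_tw+Aw+B(-\omega t)^*w=0$ and $w(0)=v$. The function $A^{-\alpha}w$ solves \eqref{abstract} with the perturbation $(B(-\vphi)A^{-\alpha})^*A^\alpha\in\mathfrak B_\alpha$, and $\|w\|\geq\|A^{-\alpha}w\|$. This gives $(ii)$ for $M^*$.
\end{proof}

Let $s_j$ be the singular values of $M$ and $\mu_j$ its multipliers, repeated with algebraic multiplicity and ordered by decreasing modulus.

\begin{lemma}[Fredholm determinant]\label{lem:det}
Uniformly for bounded $B$, one has $s_j,|\mu_j|\leq C\exp(-cj^{1/(p+1)})$. The map $B\mapsto M$ is entire with values in the trace class. The determinant $\fD(\zeta):=\det(1-\zeta M)=\prod_j(1-\zeta\mu_j)$ satisfies
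\begin{equation}\label{crude}
|\fD(\zeta)|\,,\quad|\fD(\zeta)|\,\|(1-\zeta M)^{-1}\|\ \leq\ \exp(CE^{p+2})\qquad\text{for }|\zeta|\leq e^E,\ E\geq1\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $M$ as a product of $m$ evolution operators over intervals of length $T/m$. By \eqref{smoothing} and \eqref{weyl}, the $j$-th singular value of each factor is at most $C(m/\lambda_j)^{1/2}$, which is at most $e^{-1}$ for $j=\lceil C'm^p\rceil$. The Ky Fan inequality gives $s_{mj}\leq e^{-m}$, which is the bound on the singular values. The bound on $\mu_j$ follows from Weyl's inequality $|\mu_j|^j\leq s_1\cdots s_j$. A holomorphic operator function which is locally bounded in trace norm is holomorphic in trace norm. Finally, both quantities in \eqref{crude} are at most $\prod_j(1+|\zeta|s_j)$, see \cite[Chapters IV, V]{GK}.
\end{proof}

\section{Non-resonance conditions with loss}\label{sec:loss}
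We define the admissible loss by
$$
\psi_\alpha(x):=x^{2-2\alpha}\quad\text{if }\alpha<\tfrac12\,,\qquad\psi_{1/2}(x):=x\log x\,.
$$

\begin{proposition}\label{prop:loss}
$(i)$ If $\log\cG(x_k)=o(\psi_\alpha(x_k))$ along a sequence $x_k\to\infty$, then \eqref{abstract} has the Floquet property.

\noindent
$(ii)$ If $\log\cG(x_k)=O(x_k)$, it also has a Floquet expansion.
\end{proposition}
\begin{proof}
Let $Q_x:=1-P_x$. If $\cG(x)<\infty$, then $M^mQ_x=\frac1{2\pi\ii}\oint_{|\mu|=e^{-x}}\mu^m(\mu-M)^{-1}d\mu$, and therefore
\begin{equation}\label{gain}
\|M^mQ_x\|\leq e^{-mx}\cG(x)\,,\qquad\forall m\geq0\,.
\end{equation}
By \eqref{smoothing}, $\|\cU(t,0)Q_x\|\leq Ce^{-\lfloor t/T\rfloor x}\cG(x)$. This proves $(ii)$.

If (F1) fails, some $v\neq0$ is orthogonal to the range of every $P_x$, so that $v=Q_x^*v$. Set $S:=M^*$ in this case. If (F2) fails, let $v\neq0$ be the datum of a superexponentially decaying solution. Since $M$ is invertible on the range of $P_x$, we have $\|P_xv\|\leq C_x^m\|M^mv\|\to0$, so that $v=Q_xv$. Set $S:=M$. In both cases \eqref{gain} gives
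\begin{equation}\label{toofast}
\log\|S^mv\|\leq-mx_k+o(\psi_\alpha(x_k))\,,
\end{equation}
uniformly in $m$. We compare this with Lemma \ref{lem:lower}-$(ii)$.

If $\alpha<1/2$, take $m=\lceil\delta x_k^{1-2\alpha}\rceil$, divide by $x_k^{2-2\alpha}$ and let $k\to\infty$. We get $\delta\leq C\delta^{(2-2\alpha)/(1-2\alpha)}$, which is false for small $\delta>0$.

If $\alpha=1/2$, take $m=\lceil\delta\log x_k\rceil$ with $\delta$ so small that $e^{Cm}=O(x_k)$. The left hand side of \eqref{toofast} is at least $-C'x_k$, while the right hand side is at most $-(\delta+o(1))x_k\log x_k$. This is again a contradiction.
\end{proof}

\section{Second variation of the determinant}\label{sec:variation}
In this section we fix an equation of the form \eqref{main}. We also fix a closed ball ${\cal B}\subset\Omega$, set $\cQ:=[T/4,3T/4]\times{\cal B}$ and call $X_*$ the center of $\cQ$.

Transposes are taken with respect to the bilinear form $\langle f,g\rangle:=\int_\Omega fg\,dx$. The function $t\mapsto\cU(T,T-t)^{\sf T}v$ solves an equation of the form \eqref{main}, with coefficients $-b$ and $V-{\rm div}\,b$ evaluated at $-\omega t$, and with monodromy operator $M^{\sf T}$. Hence all the estimates on solutions apply to it as well.

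\subsection{Unique continuation}
We use three known results on solutions $u$ of \eqref{main}. They pass from real to complex solutions by taking real and imaginary parts. We write $B_r:=B(x_0,r)$.

\smallskip

\noindent
{\bf (U1)} (Phung--Wang--Zhang \cite{PWZ}.) For every ball $B_\varrho\subset\Omega$ there are $C>0$ and $\beta\in(0,1)$ such that, for $0<\tau\leq\min\{1,t\}$,
$$
\|u(t)\|\leq e^{C/\tau}\|u(t)\|_{L^2(B_\varrho)}^\beta\|u(t-\tau)\|^{1-\beta}\,.
$$
{\bf (U2)} (Two-sphere one-cylinder inequality, Escauriaza--Fern\'andez--Vessella \cite{EFV}.) There is $C_0\geq2$, depending only on $d$ and on bounds for $b,V$, with the following property. If $C_0\varrho\leq1$, $B_{C_0\varrho}\subset\Omega$, $C_0^2\varrho^2<t$ and $0<r\leq\varrho/2$, then
$$
\|u(t)\|_{L^2(B_\varrho)}\leq C_0\|u(t)\|_{L^2(B_r)}^{\gamma}\Big(\sup_{0\leq t-t'\leq C_0^2\varrho^2}\|u(t')\|\Big)^{1-\gamma}\,,\qquad\gamma:=\frac1{C_0\log(\varrho/r)}\,.
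$$
{\bf (U3)} (Interior H\"older estimates, \cite[Chapter III]{LSU}.) The solution is H\"older continuous on $\cQ$, with norm at most $C\|u(0)\|$. If $|u|\leq{\tt m}$ on a space-time ball contained in $\cQ$, of center $X_1$ and radius $\varrho\leq1$, then $|u(X)-u(X_1)|\leq{\tt m}/100$ for $|X-X_1|\leq c\varrho^2$.

\begin{lemma}\label{lem:UC}
Let $\eta>0$. If $E$ is large enough and $r>0$ is small enough, in terms of $\eta$, then for every $(t,x_0)\in\cQ$ and every $v$ with $\|Mv\|\geq\frac12e^{-E}\|v\|$,
$$
\max_{|x-x_0|\leq r}|(\cU(t,0)v)(x)|\geq r^{\eta E}\|v\|\,.
$$
\end{lemma}
\begin{proof}
Let $v\neq0$ and $u=\cU(\cdot,0)v$. The last inequality in \eqref{quotient} gives $\int_0^TN\,dt\leq CE$. Thus $N\leq CE$ at some time before $T/8$ and, since $\dot N\leq CN$, on the whole interval $[T/8,T]$. By \eqref{quotient} and \eqref{smoothing},
\begin{equation}\label{slow}
\|u(t')\|\leq e^{CE(t-t')}\|u(t)\|\quad\text{for }T/8\leq t'\leq t\,,\qquad\|u(t)\|\geq ce^{-E}\|v\|\,.
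\end{equation}
Let $\varrho>0$ be small and fixed. By (U1) with $\tau=E^{-1/2}$ and by \eqref{slow},
$$
\|u(t)\|_{L^2(B_\varrho)}\geq e^{-C_\varrho\sqrt E}\|u(t)\|\,.
$$
The constant is uniform in $x_0\in{\cal B}$, because each $B(x_0,\varrho)$ contains a ball from a fixed finite family. Now (U2) and \eqref{slow} imply, for $r\leq\varrho/2$,
$$
\|u(t)\|_{L^2(B_r)}\geq r^{C\varrho^2E+C'_\varrho\sqrt E}\|u(t)\|\,,
$$
with $C$ independent of $\varrho$. Choose $\varrho$ with $C\varrho^2\leq\eta/4$. For large $E$ the exponent is at most $\eta E/2$. For small $r$ we also have $ce^{-E}\geq r^{\eta E/2}$ and $|B_r|\leq1$. The lemma follows.
\end{proof}

\subsection{Estimate of the resolvent}
Let $\fD(\zeta)\neq0$ and $R:=(1-\zeta M)^{-1}$. We denote by $M_W$, $M_{WW'}$ the first and second derivatives of $M$ with respect to the potential, in the directions $W,W'\in L^\infty(\T\times\Omega)$. The second variation of $\log\fD$ is the continuous bilinear form
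\begin{equation}\label{second}
\cT(W,W')=-\zeta^2\,\tr(RM_WRM_{W'})-\zeta\,\tr(RM_{WW'})\,.
\end{equation}
By Lemma \ref{lem:det} and the Cauchy estimates, the trace norm of $M_{WW'}$ is at most $C\|W\|_\infty\|W'\|_\infty$. We measure the size of $\cT$ by
\begin{equation}\label{Xi}
\Xi(\zeta):=\sum_{k,l\in\Z^{1+d}}\langle k\rangle^{-d-2}\langle l\rangle^{-d-2}\,|\cT(a_ke_k,a_le_l)|^{1/4}\,.
\end{equation}

\begin{proposition}\label{prop:variation}
Let $\eta\in(0,1)$ and let $E$ be large enough in terms of $\eta$. If $1\leq|\zeta|\leq e^E$, $\fD(\zeta)\neq0$ and $\Xi(\zeta)\leq e^E$, then $\|R\|\leq E^{19\eta E}$.
\end{proposition}

We first express the main term of \eqref{second} through a kernel. By (U3), for $X=(t,x)\in\cQ$ there are functions $h_X,h'_X\in L^2(\Omega)$, bounded and continuous in $X$, with
$$
(\cU(t,0)f)(x)=\langle h_X,f\rangle\,,\qquad(\cU(T,t)^{\sf T}f)(x)=\langle h'_X,f\rangle\,.
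$$
We set
$$
F(X,Y):=\langle h_X,Rh'_Y\rangle\,,\qquad\text{so that}\quad|F|\leq C\|R\|\quad\text{on }\cQ^2\,.
$$
The function $F$ solves \eqref{main} in $X$ and the transposed equation in $Y$. Regard potentials as functions of $(t,x)$, and let $W,W'$ be supported in $\cQ$. By the Duhamel formula,
$$
M_Wf=-\int_0^T\cU(T,t)W(t)\,\cU(t,0)f\,dt=-\int_\cQ W(X)\langle h_X,f\rangle h'_X\,dX\,.
$$
Consequently
\begin{equation}\label{trace}
\tr(RM_WRM_{W'})=\int_{\cQ^2}W(X)W'(Y)F(X,Y)F(Y,X)\,dX\,dY\,.
\end{equation}
For $Z=(X,Y)$ we use the norm $|Z|:=\max\{|X|,|Y|\}$, and we put $Z_*:=(X_*,X_*)$.

\begin{lemma}\label{lem:plateau}
Let $\eta\in(0,1)$, $s\in\{1,8\}$ and let $E$ be large. Assume $|\zeta|\leq e^E$ and $\|R\|\geq E^{9\eta E}$. For every $Z$ with $|Z-Z_*|\leq2/E$ there is $Z'$ such that $|Z'-Z|\leq2E^{-s}$,
$$
|F(Z')|\geq\tfrac12E^{-2s\eta E}\|R\|\,,\qquad\text{and}\qquad|F(Z'')-F(Z')|\leq\tfrac1{10}|F(Z')|\quad\text{if }|Z''-Z'|\leq E^{-2s-5}\,.
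$$
\end{lemma}
\begin{proof}
Let $Z=(X,Y)$ and $r:=E^{-s}$. Choose a unit vector $g$ such that $v:=Rg$ has norm at least $\|R\|/2$. Since $\zeta Mv=v-g$, we have $\|Mv\|\geq\frac12e^{-E}\|v\|$. Lemma \ref{lem:UC} provides $X_0$ with $|X_0-X|\leq r$ and $|\langle h_{X_0},v\rangle|\geq r^{\eta E}\|v\|$.

Put $w:=R^{\sf T}h_{X_0}$. Then $\langle w,g\rangle=\langle h_{X_0},v\rangle$, so
$$
\|w\|\geq\tfrac12r^{\eta E}\|R\|\geq\tfrac12E^{\eta E}\geq2\|h_{X_0}\|\,.
$$
Since $\zeta M^{\sf T}w=w-h_{X_0}$, Lemma \ref{lem:UC} applies to $w$ and to the transposed equation. It provides $Y_0$ with $|Y_0-Y|\leq r$ such that, with $Z_0:=(X_0,Y_0)$,
$$
|F(Z_0)|=|\langle h'_{Y_0},w\rangle|\geq\tfrac12r^{2\eta E}\|R\|\,.
$$
In particular $|F|\leq e^{E^2}|F(Z_0)|$ on $\cQ^2$.

Let $\Lambda:=E^{s+2}$ and let $Z'$ be a maximum point of $|F(\cdot)|e^{-\Lambda|\cdot-Z_0|}$ on $\cQ^2$. Then $|F(Z')|\geq|F(Z_0)|$ and $|Z'-Z_0|\leq E^2/\Lambda=r$. Moreover $|F|\leq e|F(Z')|$ within distance $1/\Lambda$ of $Z'$. Applying (U3) in each variable, we get $|F(Z'')-F(Z')|\leq\frac{2e}{100}|F(Z')|$ for $|Z''-Z'|\leq c\Lambda^{-2}$. Since $c\Lambda^{-2}\geq E^{-2s-5}$, the proof is complete.
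\end{proof}

\noindent
{\sc Proof of Proposition \ref{prop:variation}.} We may assume $\|R\|\geq E^{9\eta E}$. Apply Lemma \ref{lem:plateau} with $s=1$ and $Z=Z_*$, obtaining a point $Z_1=(X_1,Y_1)$. Apply it again with $s=8$ and $Z=(Y_1,X_1)$, obtaining $Z_2=(X_2,Y_2)$. Let $\delta:=E^{-21}$. If $|(X,Y)-Z_2|\leq\delta$, then $|(Y,X)-Z_1|\leq3E^{-8}\leq E^{-7}$, and hence
\begin{equation}\label{product}
|F(X,Y)F(Y,X)-F(Z_2)F(Z_1)|\leq\tfrac14|F(Z_2)F(Z_1)|\,.
\end{equation}
Fix a Gevrey function $\chi\geq0$ with integral one, supported in the unit ball of $\R^{1+d}$, such that $|\widehat\chi(y)|\leq Ce^{-|y|^{1/2}}$. Set
$$
W:=\delta^{-d-1}\chi\big((\cdot-X_2)/\delta\big)\,,\qquad W':=\delta^{-d-1}\chi\big((\cdot-Y_2)/\delta\big)\,.
$$
By \eqref{trace} and \eqref{product},
\begin{equation}\label{below}
|\tr(RM_WRM_{W'})|\geq\tfrac18E^{-18\eta E}\|R\|^2\,.
\end{equation}
On the other hand $W=\sum_kW_ke_k$ with $|W_k|\leq Ce^{-c(\delta|k|)^{1/2}}$. Splitting the sum at $|k|=\delta^{-2}$, we find
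$$
\sum_k|W_k|\,a_k^{-1}\langle k\rangle^{4(d+2)}\leq\exp(C\log^2E)\leq e^E\,,
$$
and the same holds for $W'$. The assumption $\Xi\leq e^E$ gives $|\cT(a_ke_k,a_le_l)|\leq e^{4E}(\langle k\rangle\langle l\rangle)^{4(d+2)}$. Therefore $|\cT(W,W')|\leq e^{6E}$. By \eqref{second}, \eqref{below} and $|\zeta|\geq1$,
$$
\tfrac18E^{-18\eta E}\|R\|^2\leq e^{6E}+CE^{42(d+1)}\|R\|\,.
$$
Dividing by $\|R\|\geq1$, we obtain the claim for large $E$. \qed

\section{Regularization procedure for analytic families}\label{sec:reg}
We turn to the setting of Theorem \ref{thm2}. Fix a compact interval $I'\subset I$ containing $\kappa_0$. The family extends holomorphically to a connected complex neighborhood ${\cal O}$ of $I'$, on which
$$
\Re\omega_\kappa\geq\omega_->0\,,\qquad|\omega_\kappa|\leq\omega_+\,,\qquad|B_\kappa|_\alpha\leq{\tt b}\,.
$$
We drop the index $\kappa$ and consider, on $L^2(\T,H)$, the operators
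$$
K_0:=\omega\partial_\vphi+A\,,\qquad K:=K_0+B(\vphi)\,,
$$
with domain $H^1(\T,H)\cap L^2(\T,D(A))$. The operator $K_0$ is diagonal in an orthonormal basis indexed by $(\ell,j)\in\Z\times\mathbb N$, with eigenvalues $\ii\omega\ell+\lambda_j$.

\begin{lemma}\label{lem:KM}
Let $\kappa\in I'$. If $K-z$ is invertible, so is $1-e^{Tz}M$, and
$$
\|(1-e^{Tz}M)^{-1}\|\leq C(1+|z|)^2\big(1+\|(K-z)^{-1}\|\big)\,.
$$
\end{lemma}
\begin{proof}
We use the variable $t=\vphi/\omega\in[0,T]$. Given $v\in H$, let $y_0(t):=(1-t/T)e^{-tA}v$ and
$$
f:=(\partial_t+A+B-z)y_0=-T^{-1}e^{-tA}v+(B-z)y_0\,.
$$
Since $\int_0^\infty\|A^{1/2}e^{-tA}v\|^2dt=\|v\|^2/2$, we have $\|f\|_{L^2}\leq C(1+|z|)\|v\|$. Put $g:=(K-z)^{-1}f$ and $y:=y_0-g$. Then $y(t)=e^{tz}\cU(t,0)y(0)$ and $y(0)-y(T)=v$, that is $(1-e^{Tz}M)y(0)=v$. Thus $1-e^{Tz}M$ is onto, hence invertible.

By interpolation $\|Bg\|\leq\frac12\|K_0g\|+C\|g\|$. Therefore $\|g(0)\|\leq C\|K_0g\|\leq C\|f\|+C(1+|z|)\|g\|$, which gives the estimate.
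\end{proof}

\subsection{Decoupling of the resonant block}
With $c_0:=\omega_-/(1+\omega_-+\omega_+)\in(0,1)$, one has $|\ii\omega\ell+s|\geq c_0(|\ell|+|s|)$ for all real $s$. Fix $L\geq1$ such that $8{\tt b}\leq c_0\sqrt L$ and $c_0L\geq32\omega_+$. Let
\begin{equation}\label{scales}
E\geq1\,,\qquad LE^\alpha\leq\rho\leq2LE^\alpha\,,\qquad r:=c_0\rho/16\geq2\omega_+\,.
\end{equation}
We call $(\ell,j)$ {\it resonant} if $|\ell|\leq\rho$ and $|\lambda_j-E|\leq\rho$. We denote by $\Pi$ the orthogonal projector on the resonant modes, by $n$ its rank, and we put $\Pi^\bot:=1-\Pi$.

\begin{lemma}\label{lem:schur}
There is a holomorphic function $D(\kappa,z)$ on ${\cal O}\times\{|z-E|<8r\}$, with $|D|\leq1$, such that $K-z$ is invertible if and only if $D\neq0$. In that case
\begin{equation}\label{resD}
\|(K-z)^{-1}\|\leq C/|D(\kappa,z)|\,.
\end{equation}
\end{lemma}
\begin{proof}
For $w\geq\rho$ we have $(E+w)^\alpha\leq E^\alpha+w^\alpha\leq2w/\sqrt L$. A non resonant mode has $w:=\max\{|\ell|,|\lambda_j-E|\}>\rho$, $\lambda_j\leq E+w$ and $|\ii\omega\ell+\lambda_j-z|\geq c_0w/2$. Hence the inverse $G_0$ of $K_0-z$ on the range of $\Pi^\bot$ satisfies
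$$
\|G_0\|\leq\frac2{c_0\rho}\,,\qquad\|BG_0\|\leq\frac{4{\tt b}}{c_0\sqrt L}\leq\frac12\,,\qquad\text{and moreover}\quad\|B\Pi\|\leq\frac{2{\tt b}\rho}{\sqrt L}\leq\frac\rho4\,.
$$
It follows that $G:=G_0(1+\Pi^\bot BG_0)^{-1}\Pi^\bot$ inverts $\Pi^\bot(K-z)\Pi^\bot$ on that range, with $\|G\|\leq4/(c_0\rho)$ and $\|BG\|\leq1$. The $n\times n$ matrix
$$
\cM:=\Pi(K_0-z)\Pi+\Pi B\Pi-\Pi BGB\Pi
$$
is holomorphic in $(\kappa,z)$ and satisfies
\begin{equation}\label{block}
\|\cM-\Pi(K_0-z)\Pi\|\leq\rho/2\,,\qquad\|\cM\|\leq C_1\rho\,,\quad C_1:=\omega_++2\,.
\end{equation}
By the Schur complement formula, $K-z$ is invertible exactly when $\cM$ is, and then
\begin{equation}\label{schur}
(K-z)^{-1}=G+(\Pi-GB\Pi)\cM^{-1}(\Pi-\Pi BG)\,,\qquad\cM^{-1}=\Pi(K-z)^{-1}\Pi\,.
\end{equation}
Define $D:=\det(\cM/(C_1\rho))$, with $D:=1$ if $n=0$. All the singular values of $\cM/(C_1\rho)$ are at most $1$, so the smallest one is at least $|D|$. This and \eqref{schur} give \eqref{resD}.
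\end{proof}

\subsection{The determinant at the reference parameter}
\begin{lemma}\label{lem:reference}
Assume \eqref{reference}. There is $z_E$ with $|z_E-E|\leq r$ and $\log|D(\kappa_0,z_E)|\geq-Cn$.
\end{lemma}
\begin{proof}
Let $\kappa=\kappa_0$. We may assume $n\geq1$.

If $\alpha=0$ and $|B|_0<\omega/2$, take $z_E:=E+\ii\omega/2$. Then $\|(K_0-z_E)^{-1}\|\leq2/\omega$. By a Neumann series and \eqref{schur}, $\|\cM^{-1}\|\leq C$. Since $\rho\leq2L$, we get $|D|\geq e^{-Cn}$.

Assume now that $B$ does not depend on $\vphi$, so that $K$ preserves the Fourier index $\ell$. Let $m:=\#\{j:|\lambda_j-E|\leq\rho\}$, and note that $m\rho\leq n$. Let $\mathfrak m(\sigma)$ be the Schur complement of $A+B-\sigma$ on the span of these $m$ eigenvectors. The estimates in the previous proof show that $\mathfrak m$ is holomorphic in the strip $|\Re\sigma-E|<\rho/2$, where it differs from the restriction of $A-\sigma$ by at most $\rho/2$. Setting $f(\sigma):=\det(\mathfrak m(\sigma)/(C_1\rho))$, we have
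\begin{equation}\label{factor}
D(\kappa_0,z)=\prod_{|\ell|\leq\rho}f(z-\ii\omega\ell)\,.
\end{equation}
The function $\phi(w):=m^{-1}\log|f(E+\rho w)|$ is subharmonic and at most $\log2$ on the rectangle $|\Re w|<1/2$, $|\Im w|<\omega_++2$. The singular values of $\mathfrak m(E+\ii\rho)$ are at least $\rho/2$, so $\phi(\ii)\geq-\log(2C_1)$. By Lemma \ref{lem:subharmonic}-$(i)$,
$$
\int_{\cal R}\big|\log|f|\big|\leq Cm\rho^2\,,\qquad{\cal R}:=\big\{|\Re\sigma-E|\leq\rho/4,\ |\Im\sigma|\leq(\omega_++1)\rho\big\}\,,
$$
the integral being with respect to area.

Let ${\cal Z}:=\{|\Re z-E|\leq r/2,\ 0\leq\Im z<\omega\}$. Its translates ${\cal Z}-\ii\omega\ell$, $|\ell|\leq\rho$, are disjoint and contained in ${\cal R}$. By \eqref{factor}, the integral of $|\log|D(\kappa_0,\cdot)||$ over ${\cal Z}$ is at most $Cm\rho^2$. Since ${\cal Z}$ has area $r\omega\geq c\rho$, it contains a point $z_E$ with $\log|D(\kappa_0,z_E)|\geq-Cm\rho\geq-Cn$.
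\end{proof}

\section{Measure estimates}\label{sec:measure}
We show that the conditions of Proposition \ref{prop:loss} hold for most parameters.

\subsection{Random potentials}
\begin{theorem}\label{thm:random}
In the setting of Theorem \ref{thm1}, for $\mathbb P$-almost every $\xi$ there are points $x_E\in[E-1,E]$, $E\in\mathbb N$, such that $\log\cG(x_E)=o(E\log E)$.
\end{theorem}

We write $\fD(\zeta,\xi)$ and $\Xi(\zeta,\xi)$ for the quantities associated with $V_\xi$. Note that
$$
\cT(a_ke_k,a_le_l)=\partial_{\xi_k}\partial_{\xi_l}\log\fD\,.
$$
These derivatives are continuous in $(\zeta,\xi)$ away from the zeros of $\fD$, which are discrete in $\zeta$ for each $\xi$. Let ${\cal S}_E:=[E-1,E]+\ii\,\T$, endowed with the area measure.

\begin{lemma}\label{lem:expectation}
For $E\geq1$, one has $\int\int_{{\cal S}_E}\Xi(e^z,\xi)\,dz\,d\mathbb P(\xi)\leq CE^{p+2}$.
\end{lemma}
\begin{proof}
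Let ${\bf v}$ be a coordinate vector in the space of parameters, or the sum of two distinct ones. The cube is a union of segments $\{\xi^0+s{\bf v}:0\leq s\leq s(\xi^0)\}$ with $s(\xi^0)\leq2$. Apply Lemma \ref{lem:analytic}-$(ii)$ to the entire function $s\mapsto\fD(e^z,\xi^0+s{\bf v})$. By \eqref{crude}, for $z\in{\cal S}_E$,
$$
\int_0^2\big|\partial_s^2\log\fD(e^z,\xi^0+s{\bf v})\big|^{1/4}ds\leq C\big(C'E^{p+2}-\log|\fD(e^z,\xi^0)|\big)\,,
$$
uniformly in $\xi^0$ and ${\bf v}$. Since $\fD(0,\xi^0)=1$, Jensen's formula shows that $\log|\fD(e^z,\xi^0)|$ has nonnegative integral over ${\cal S}_E$. By Fubini's theorem,
$$
\int\int_{{\cal S}_E}|\partial_{\bf v}^2\log\fD|^{1/4}\,dz\,d\mathbb P\leq CE^{p+2}\,.
$$
The identity $2\partial_{\xi_k}\partial_{\xi_l}=(\partial_{\xi_k}+\partial_{\xi_l})^2-\partial_{\xi_k}^2-\partial_{\xi_l}^2$ gives the same bound for the mixed derivatives. It remains to sum with the weights in \eqref{Xi}.
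\end{proof}

\noindent
{\sc Proof of Theorem \ref{thm:random}.} By Lemma \ref{lem:expectation}, the series $\sum_{E\geq1}E^{-p-4}\int_{{\cal S}_E}\Xi(e^z,\xi)\,dz$ converges for almost every $\xi$. Fix such a $\xi$. The set
$$
{\cal N}_E:=\{z\in{\cal S}_E:\fD(e^z)=0\ \text{ or }\ \Xi(e^z)>e^E\}
$$
has area at most $CE^{p+4}e^{-E}$.

By Lemma \ref{lem:det}, there is $J\leq CE^{p+1}$ such that $e^E\sum_{j>J}|\mu_j|\leq1/2$. By the pigeonhole principle, some $x_E\in[E-\frac34,E-\frac14]$ has distance at least $2\delta$ from all the numbers $-\log|\mu_j|$, $j\leq J$, where $\delta:=cE^{-p-1}\leq1/4$. In the strip $|\Re z-x_E|\leq\delta$, the product formula gives $|\fD(e^z)|\geq\frac12(\delta/2)^J$. By \eqref{crude},
\begin{equation}\label{apriori}
\log\|(1-e^zM)^{-1}\|\leq CE^{p+2}\qquad\text{for }|\Re z-x_E|\leq\delta\,.
\end{equation}
Let $\eta\in(0,1)$. The function
$$
\phi(z):=\log^+\big(E^{-19\eta E}\|(1-e^zM)^{-1}\|\big)
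$$
is subharmonic in this strip. For large $E$ it vanishes outside ${\cal N}_E$, by Proposition \ref{prop:variation}. The sub-mean inequality on discs of radius $\delta$ and \eqref{apriori} give, on the line $\Re z=x_E$,
$$
\phi(z)\leq C\delta^{-2}E^{p+2}E^{p+4}e^{-E}\leq1\,.
$$
Hence $\log\cG(x_E)\leq19\eta E\log E+1$ for all large $E$. Since $\eta$ is arbitrary, the theorem is proved. \qed

\subsection{Analytic families}
\begin{theorem}\label{thm:analytic}
In the setting of Theorem \ref{thm2}, there is a Borel set ${\cal E}\subset I$ of capacity zero with the following property. For each $\kappa\in I\setminus{\cal E}$ there are $C>0$ and $x_k\to\infty$ such that
$$
\log\cG(x_k)\leq C(x_k^\theta+\log x_k)\,.
$$
\end{theorem}
\begin{proof}
A countable union of Borel sets of capacity zero has capacity zero. It therefore suffices to work on the interval $I'$ of Section \ref{sec:reg}.

Let $\rho_k:=L2^{(k+1)\alpha}$. By \eqref{weyl},
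$$
\int_{2^k}^{2^{k+1}}\#\{j:|\lambda_j-E|\leq\rho_k\}\,dE\leq C\rho_k2^{kp}\,.
$$
So there is $E_k\in[2^k,2^{k+1}]$ for which the number of resonant modes satisfies $n_k\leq C\rho_k^2E_k^{p-1}\leq CE_k^\theta$. The pair $(E_k,\rho_k)$ fulfills \eqref{scales}. Let $r_k$, $D_k$ and $z_k$ be given by \eqref{scales} and Lemmata \ref{lem:schur}, \ref{lem:reference}. The functions
$$
\phi_k(\kappa):=E_k^{-\theta}\log|D_k(\kappa,z_k)|
$$
are subharmonic and nonpositive on ${\cal O}$, and $\phi_k(\kappa_0)\geq-C$. By Lemma \ref{lem:subharmonic}-$(ii)$, the Borel set where $\limsup_k\phi_k=-\infty$ has capacity zero.

Take $\kappa\in I'$ outside this set. Along a subsequence, $\log|D_k(\kappa,z_k)|\geq-CE_k^\theta$, with $C$ depending on $\kappa$. The disc $|z-z_k|\leq6r_k$ lies in the domain of $D_k(\kappa,\cdot)$. By Lemma \ref{lem:analytic}-$(i)$, there is a real number $y_k$ with $|y_k-\Re z_k|\leq r_k/2$ such that
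$$
\log|D_k(\kappa,z)|\geq-CE_k^\theta\qquad\text{if }\Re z=y_k\,,\quad|\Im(z-z_k)|\leq r_k/2\,.
$$
This segment is longer than $\omega$. Thus $e^{Tz}$ covers the whole circle of radius $e^{x_k}$, where $x_k:=Ty_k$. Since $r_k=O(E_k^{1/2})$, we have $x_k/E_k\to T$. The claim follows from \eqref{resD} and Lemma \ref{lem:KM}.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm3} and Corollary \ref{cor}}\label{sec:proof}
Theorem \ref{thm1} follows from Theorem \ref{thm:random} and Proposition \ref{prop:loss}-$(i)$ with $\alpha=1/2$.

Theorem \ref{thm2} follows from Theorem \ref{thm:analytic} and Proposition \ref{prop:loss}. Indeed, $x^\theta+\log x$ is $O(x)$ when $\theta\leq1$, and it is $o(\psi_\alpha(x))$ when $\theta\leq1$ or $\theta<2-2\alpha$.

\medskip

\noindent
{\sc Proof of Theorem \ref{thm3}.} $(i)$ Let $H$ be the closure in $L^2$ of the complex, divergence free, compactly supported smooth fields. Let ${\cal P}$ be the orthogonal projector on $H$ and $A_S$ the Stokes operator, defined by the form $\int|\nabla v|^2$. In the time variable $\nu t$, the system \eqref{NS} takes the form \eqref{abstract} with frequency $\omega/\nu$ and
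$$
A=1+A_S\,,\qquad Bv=\nu^{-1}{\cal P}({\bf w}\cdot\nabla v+v\cdot\nabla{\bf w})-v\,.
$$
This is an analytic family in $\mathfrak B_{1/2}$ which satisfies \eqref{reference}.

If $d=2$, the min-max principle and a comparison with the vector Dirichlet Laplacian give \eqref{weyl} with $p=1$. Then $\theta=1$ and Theorem \ref{thm2} applies.

In the axisymmetric case, decompose $H=\bigoplus_{m\in\Z}H_m$ under the rotations about the $x_3$-axis. Each $H_m$ is preserved by $A$ and $B$. If $v\in H_m$, each of the functions $v_1\pm\ii v_2$, $v_3$ has a fixed angular momentum $m'\in\{m-1,m,m+1\}$. Enclose $\Omega$ in a circular cylinder of radius $a$ and height $h$. Its Dirichlet eigenvalues with angular momentum $m'$ are
$$
(j_{|m'|,n}/a)^2+(\pi l/h)^2\,,\qquad n,l\geq1\,,
$$
where the Bessel zeros satisfy $j_{|m'|,n}\geq j_{0,n}\geq n$. By min-max, \eqref{weyl} holds on $H_m$ with $p=1$. Outside a countable union of sets of capacity zero, the Floquet property thus holds on every $H_m$. Both (F1) and (F2) pass to the orthogonal sum.

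$(ii)$ Take $A=1-\Delta$, $B_\kappa=\kappa\,b\cdot\nabla-1$ and $\kappa_0=0$. Here $p=1$, $\alpha=1/2$ and $\theta=1$.

$(iii)$ Take $A=1-\Delta$, $B=V-1$, $\omega_\kappa=\kappa$ and $\kappa_0>2\|V-1\|_\infty$. Here $\alpha=0$ and $\theta=d/2-1$, which is less than $2$ for $d\leq5$ and at most $1$ for $d\leq4$. \qed

\medskip

\noindent
{\sc Proof of Corollary \ref{cor}.} Let $v:=u(0)$. The quantity $\cG(x)$ is finite except for a discrete set of $x$. If $P_xv$ vanished whenever $\cG(x)<\infty$, then \eqref{gain} would contradict (F2). So we may fix $x$ with $\cG(x)<\infty$ and $P_xv\neq0$, and set $u_*:=\cU(\cdot,0)P_xv$.

On the finite dimensional range of $P_x$ all the multipliers have modulus larger than $e^{-x}$. Hence, for some $x'<x$ and all $m\geq0$,
$$
\|M^mP_xv\|\geq ce^{-mx'}\,,\qquad\|M^{m+1}P_xv\|\geq c\|M^mP_xv\|\,,\qquad\|M^mQ_xv\|\leq Ce^{-mx}\,.
$$
By \eqref{smoothing}, every solution $y$ satisfies $c\|y((m+1)T)\|\leq\|y(t)\|\leq C\|y(mT)\|$ for $t\in[mT,(m+1)T]$. Since $u$ never vanishes, these inequalities give the first assertion.

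They also give $\|M^{m+1}v\|\geq c\|M^mv\|$ for all $m$. Therefore, for $t\in[mT,(m+1)T]$ and $m\geq1$,
$$
\|A^{1/2}u(t)\|\leq C\|M^{m-1}v\|\leq C'\|M^{m+1}v\|\leq C''\|u(t)\|\,,
$$
which is the second assertion. \qed

\section{Appendix}
The following facts on holomorphic and subharmonic functions are classical.

\begin{lemma}\label{lem:analytic}
There is an absolute constant $C$ such that the following holds.

\noindent
$(i)$ Let $f$ be holomorphic near the disc $|z-z_0|\leq6r$, with $|f|\leq1$ and $f(z_0)\neq0$. There is a set $Y\subset\R$ of measure at most $r/2$ such that $\log|f(z)|\geq C\log|f(z_0)|$ whenever $|z-z_0|\leq r$ and $\Re z\notin Y$.

\noindent
$(ii)$ Let $f$ be holomorphic near the disc $|s|\leq16$, with $f(0)\neq0$ and $|f|\leq e^\Lambda|f(0)|$, $\Lambda\geq2$. Then $\int_{-2}^2|(f'/f)'(s)|^{1/4}ds\leq C\Lambda$.
\end{lemma}
\begin{proof}
$(i)$ Apply Cartan's estimate \cite[Chapter I, Theorem 11]{Lev} to $f/f(z_0)$. The stated bound holds in $|z-z_0|\leq r$ outside a family of discs whose radii sum to at most $r/4$. Take as $Y$ their projection on the real axis.

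$(ii)$ By Jensen's formula, $f$ has at most $C\Lambda$ zeros $s_i$ in $|s|\leq8$. By Landau's lemma \cite[Section 3.9]{Tit}, the holomorphic function $f'/f-\sum_i(s-s_i)^{-1}$ is bounded by $C\Lambda$ on $|s|\leq4$. The Cauchy estimate gives, on $[-2,2]$,
$$
|(f'/f)'|^{1/4}\leq(C\Lambda)^{1/4}+\sum_i|s-s_i|^{-1/2}\,,
$$
and it remains to integrate.
\end{proof}

\begin{lemma}\label{lem:subharmonic}
Let $\phi_k$ be subharmonic on a connected open set ${\cal O}\subset\C$. Assume that $\phi_k\leq C$ on ${\cal O}$ and $\phi_k(w_0)\geq-C$ at a fixed point $w_0$, for all $k$. Then

\noindent
$(i)$ the sequence $(\phi_k)$ is bounded in $L^1_{loc}({\cal O})$;

\noindent
$(ii)$ the set $\{\limsup_k\phi_k=-\infty\}$ has logarithmic capacity zero.
\end{lemma}
\begin{proof}
No subsequence tends to $-\infty$ locally uniformly, so $(i)$ follows from the compactness theorem \cite[Theorem 4.1.9]{Hor}. By the Brelot--Cartan theorem \cite[Section 3.4]{Ran}, the upper semicontinuous regularization of $\limsup_k\phi_k$ is subharmonic, and it agrees with $\limsup_k\phi_k$ outside a set of capacity zero. It is finite at $w_0$, so the set where it equals $-\infty$ has capacity zero \cite[Section 3.5]{Ran}.
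\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}. Comm. Pure Appl. Math. 20, 207--229, 1967.

\bibitem{BBHM} P. Baldi, M. Berti, E. Haus, R. Montalto, \emph{Time quasi-periodic gravity water waves in finite depth}. Invent. Math. 214, 739--911, 2018.

\bibitem{Bou} J. Bourgain, \emph{Green's function estimates for lattice Schr\"odinger operators and applications}. Princeton University Press, 2005.

\bibitem{CLM} S.-N. Chow, K. Lu, J. Mallet-Paret, \emph{Floquet theory for parabolic differential equations}. J. Differential Equations 109, 147--200, 1994.

\bibitem{Chr} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}. Comm. Math. Phys. 259, 711--728, 2005.

\bibitem{EKZ} A. Eden, S. Zelik, V. Kalantarov, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}. Russian Math. Surveys 68, 199--226, 2013.

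\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez, S. Vessella, \emph{Doubling properties of caloric functions}. Appl. Anal. 85, 205--223, 2006.

\bibitem{GK} I. Gohberg, M. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}. Amer. Math. Soc., 1969.

\bibitem{HPRY} M. Hairer, S. Punshon-Smith, T. Rosati, J. Yoo, \emph{Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes equations}. Preprint, 2024.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}. Springer, 1990.

\bibitem{JS} D. D. Joseph, D. H. Sattinger, \emph{Bifurcating time periodic solutions and their stability}. Arch. Rational Mech. Anal. 45, 79--109, 1972.

\bibitem{KZ} A. Kostianko, S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions}. Commun. Pure Appl. Anal. 17, 285--317, 2018.

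\bibitem{Ku1} P. Kuchment, \emph{Floquet theory for partial differential equations}. Birkh\"auser, 1993.

\bibitem{Ku2} P. Kuchment, \emph{An overview of periodic elliptic operators}. Bull. Amer. Math. Soc. 53, 343--414, 2016.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.

\bibitem{Lev} B. Ya. Levin, \emph{Distribution of zeros of entire functions}. Amer. Math. Soc., 1980.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications I, II}. Springer, 1972.

\bibitem{LH} W. Liu, G. Haller, \emph{Strange eigenmodes and decay of variance in the mixing of diffusive tracers}. Physica D 188, 1--39, 2004.

\bibitem{MS} J. Mallet-Paret, G. R. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}. J. Amer. Math. Soc. 1, 805--866, 1988.

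\bibitem{MD} C. J. Miles, C. R. Doering, \emph{Diffusion-limited mixing by incompressible flows}. Nonlinearity 31, 2346--2359, 2018.

\bibitem{Mil} A. I. Miloslavskii, \emph{Floquet theory for parabolic equations}. Funct. Anal. Appl. 10, 151--153, 1976.

\bibitem{Mon} R. Montalto, \emph{A reducibility result for a class of linear wave equations on $\T^d$}. Int. Math. Res. Not., no. 6, 1788--1862, 2019.

\bibitem{PWZ} K. D. Phung, L. Wang, C. Zhang, \emph{Bang-bang property for time optimal control of semilinear heat equation}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31, 477--499, 2014.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane}. Cambridge University Press, 1995.

\bibitem{Row} K. Rowan, \emph{Superexponential dissipation enhancement on $\T^d$}. Preprint, 2025.

\bibitem{Sj} J. Sj\"ostrand, \emph{Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations}. Ann. Fac. Sci. Toulouse Math. 18, 739--795, 2009.

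\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second edition. Oxford University Press, 1986.

\bibitem{Yud} V. I. Yudovich, \emph{Eleven great problems of mathematical hydrodynamics}. Mosc. Math. J. 3, 711--737, 2003.

\end{thebibliography}
\end{document}
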